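\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{alg}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\hX}{\hat{\mathcal X}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\sT}{\mathsf T}
\newcommand{\sF}{\mathsf F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}

\title{The Optimal Number of Streamed Linear Measurements for Low Tucker-Rank Tensor Approximation}
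\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many oblivious linear measurements of an arbitrary $d$-mode tensor of side length $n$ are needed to recover a Tucker approximation of rank $(r,\dots,r)$ whose error is within a factor $1+\eps$ of the best possible. For fixed $d$ and $n\ge 2r$ we show that the answer is $\min\{n^d,\ (nr+r^d)/\eps+r^2/\eps^2\}$ up to constant factors. This order is attained by low-memory Khatri-Rao measurements, with a recovery time that is linear in $n$ apart from an exponential term independent of $n$. When $n$ is large compared with $r/\eps$ we also find the exact dependence on $d$, which is $\min\{n^d,\ (r^d+dnr\ln d)/\eps\}$. Finally, we give a polynomial-time one-pass algorithm with error factor $(1+\eps)\sqrt d$, and show under the Small-Set Expansion Hypothesis that for $d\ge3$ no polynomial-time algorithm improves on $\sqrt d$, even if it reads the whole tensor.
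\end{abstract}

\section{Introduction}

A tensor with $d$ modes of length $n$ has $n^d$ entries, while a Tucker approximation of rank $(r,\dots,r)$ has only about $dnr+r^d$ parameters. If the tensor is too large to store and arrives as a stream of additive updates, one can maintain a short list of linear measurements and compute the approximation from these alone. The measurement operator must then be compact as well. This paper asks how short the list can be, and how accurate an efficient recovery algorithm can be.

\subsection{Prior Work}

Our starting point is the main theorem of Haselby, Iwen, Needell, Rebrova and Swartworth \cite{HINRS}. From Kronecker structured measurements, their one-pass algorithm recovers with probability $1-\delta$ an approximation whose error is at most
\[
(1+e^\eps)\sqrt{\frac{d(1+\eps)}{1-\eps}}
\]
times the optimum. It uses $dnm^{d-1}+m^d$ measurements, where $m=Crd^2\eps^{-2}\ln(dn^d/\delta)$. The factor always exceeds $2\sqrt d$, and the count grows like $nr^{d-1}$, as does that of their Khatri-Rao variant. The related methods of \cite{Sun,BR} also have factors that grow with $d$.

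Khatri-Rao matrices are now better understood. Following \cite{HINRS,SVB}, Cama\~no et al.\ \cite{CEMT} showed that $C^dr$ columns suffice for range finding up to a constant factor. Beretta and Musco \cite{BM} obtained subspace embeddings with $2^{O(d)}r\eps^{-2}\ln^{d+1}(r/\eps\delta)$ columns. Random tensor trains avoid the exponential dependence on $d$ \cite{RR,CDF,CEMT2}. These results reduce $r^{d-1}$ to roughly $r$, but do not remove the factor $\sqrt d$.

The factor $1+\eps$ can be reached by other means. For matrices, $O(nr/\eps)+\mathrm{poly}(r/\eps)$ words of space suffice, and the leading term is necessary \cite{CW,BWZ}. Song, Woodruff and Zhong \cite{SWZ} give an upper bound of the same form for three-mode CP approximation, and \cite{SWZ,MWZ} give fixed-parameter algorithms for Tucker approximation. Closest to our work is the median sketch of Zhang and Kileel \cite{ZK}. It preserves the distances from a tensor to all low-rank tensors using $\tilde O((nr+r^d)/\eps^2)$ structured measurements for fixed $d$. Combining it with the reduction in \cite{SWZ} would give $O(nr/\eps)+\tilde O(r^d/\eps^2+r^2/\eps^3)$ measurements, and we take this as the benchmark. We know of no matching lower bound for tensors.

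On the computational side, Fahrbach and Ghadiri \cite{FG} proved that the factor $\sqrt d$ is tight for the higher-order SVD and its variants. They asked whether a polynomial-time algorithm can do better, or whether this is hard; see also \cite{Simons}.

\subsection{Contribution}

First, we lower the benchmark to $O((nr+r^d)/\eps+r^2/\eps^2)$. This saves a factor $1/\eps$ in each of its last two terms and removes all logarithms. The obstacle is that the low-rank tensors do not form a convex set, so a recovery algorithm must compare distant candidates with almost equal errors. Our main tool, Lemma~\ref{lem:multi}, shows that this comparison costs about $r^2/\eps^2$ measurements, although each candidate has $r^d$ core entries.

Second, we prove that each of these terms is necessary for every linear measurement scheme. The lower bound also shows that the factor matrices require an extra factor $\ln d$, which our upper bound matches.

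Third, we give a polynomial-time algorithm that improves both the error factor and the measurement count of \cite{HINRS}. We show that its factor is optimal under a standard complexity hypothesis, which answers the question of \cite{FG} conditionally.

Theorems~\ref{thm:main}, \ref{thm:lower} and \ref{thm:hard} state these results. We first fix notation and describe the measurements.

\subsection{Tensor and Measurement Preliminaries}

Throughout, $d\ge2$, $r\in[n]$, $\eps\in(0,1)$ and $\delta\in(0,\frac13)$. The letters $C,c$ denote positive absolute constants that may change from line to line. We write $\|\cdot\|$ for the Euclidean (Frobenius) norm of vectors, matrices and tensors, and $X_{[j]}\in\R^{n\times n^{d-1}}$ for the mode-$j$ unfolding of $\X\in\R^{n\times\dots\times n}$. The column spaces of the unfoldings are the \emph{factor spaces} of $\X$. We set
\[
D=r^d+dnr\ln d,\qquad \Lambda=\min\{d^2,\ln(2/\eps)\}.
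\]

\textbf{Tucker rank.} Let $\sT$ be the closed cone of tensors whose factor spaces all have dimension at most $r$, and let $\opt(\X)=\dist(\X,\sT)$. Modewise products map $\sT$ into itself. For a matrix $A$ put $\Delta(A)=\sum_{i>r}\sigma_i(A)^2$. The Eckart--Young theorem gives $\Delta(X_{[j]})\le\opt(\X)^2$.

\textbf{Product projectors.} A \emph{product projector of rank at most $s$} is an operator $Q=Q_1\otimes\dots\otimes Q_d$ in which each $Q_j$ is an orthogonal projector of rank at most $s$. It acts by $Q\X=\X\times_1Q_1\dots\times_dQ_d$. We have
\begin{equation}\label{eq:tele}
I-Q=\sum_{j=1}^dQ_1\otimes\dots\otimes Q_{j-1}\otimes(I-Q_j)\otimes I\otimes\dots\otimes I,
\end{equation}
and the summands are mutually orthogonal projectors.

\textbf{Search spaces.} Given subspaces $E_j\subset\R^n$, let $E=E_1\otimes\dots\otimes E_d$ and $\sT_E=\sT\cap E$. For $\W\in E$ define
\[
\|\W\|_\diamond=\sup\{|\ip{\W}{\V}|:\ \V\in\sT_E+\sT_E,\ \|\V\|\le1\}.
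\]

\begin{definition}[Regular measurements]
A random vector or tensor $a$ is \emph{$\kappa$-regular} if $\E\ip ax^2=\|x\|^2$ and $\E\ip ax^4\le\kappa\|x\|^4$ for all $x$. A \emph{$\kappa$-regular matrix} with $m$ rows has rows $a_i^T/\sqrt m$, where the $a_i$ are independent copies of such a vector.
\end{definition}

Our main example is the \emph{Gaussian tensor train} with bond dimension $\chi$. Its entries are the products $G_d(i_d)\cdots G_1(i_1)$. Here the matrices $G_j(i)\in\R^{\chi_j\times\chi_{j-1}}$ have independent $N(0,1/\chi_j)$ entries, $\chi_0=\chi_d=1$, and all other $\chi_j$ equal $\chi$. It is stored in at most $dn\chi^2$ numbers, and it is regular with $\kappa=3(1+2/\chi)^{d-1}$ (see \cite{RR} or Appendix~\ref{app:tt}). The choice $\chi=1$ gives Khatri-Rao measurements, with $\kappa=3^d$. The choice $\chi=d$ gives $\kappa\le3e^2$.

As in \cite{HINRS}, we use two types of measurements. A \emph{leave-one-out measurement} is a matrix $X_{[j]}\Omega_{-j}^T$, where $\Omega_{-j}$ is a $\kappa$-regular matrix with $n^{d-1}$ columns. A \emph{batch of core measurements} is a list $\ip{a_1}{\X},\dots,\ip{a_m}{\X}$ with i.i.d.\ $\kappa$-regular $a_i$. Measurement counts always refer to scalars.

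Given a batch and an odd $K\le m$, fix disjoint blocks $J_1,\dots,J_K\subset[m]$ of size $\lfloor m/K\rfloor$, and define the median of means
\[
\ip xy_K=\operatorname*{median}_{t\in[K]}\ \frac1{|J_t|}\sum_{i\in J_t}\ip{a_i}x\ip{a_i}y .
\]
It can be evaluated from the batch whenever $x$ and $y$ are linear combinations of $\X$ and known tensors.

\subsection{The One-Pass Recovery Algorithm and Main Results}

The algorithm takes subspaces $E_j$ of dimension at most $k$ and two independent batches of $m$ core measurements. Let $L=\lceil\log_2(1/\eps)\rceil$ and $\theta_\ell=2^{\ell/2}\eps/\sqrt\Lambda$. For a large absolute constant $C_0$, let $K$ and $K_\ell$ be the least odd integers exceeding
\[
C_0\big(r^d+dkr\ln d+\ln(1/\delta)\big)\quad\text{and}\quad C_02^\ell\big(dr^2\ln d+\ln(1/\delta)\big),
\]
respectively. The estimate $\ip\cdot\cdot_K$ uses the first batch, and all the $\ip\cdot\cdot_{K_\ell}$ use the second.

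\begin{alg}[Multiscale recovery]\label{alg:main}
Return $0$ if some step has no solution.
\begin{enumerate}
\item Let $\T_0$ minimize $\ip{\X-\T}{\X-\T}_K$ over $\T\in\sT_E$. Let $\varrho^2$ be twice the minimum, and put $\eta=2^{-L/2}\varrho$.
\item Find $\Y\in E$ with $\|\Y-\T_0\|\le\varrho$ and
\[
|\ip{\Y-\T_0}{\V}-\ip{\X-\T_0}{\V}_K|\le\tfrac12\eta\|\V\|\quad\text{for all }\V\in\sT_E+\sT_E.
\]
\item Construct the sets $\sF_0,\dots,\sF_L$ of Lemma~\ref{lem:multi} from $\Y$ and $\T_0$. Find $\Y'\in E$ with $\|\Y'-\Y\|_\diamond\le\eta$ and
\[
|\ip{\Y'-\Y}{\V}-\ip{\X-\Y}{\V}_{K_\ell}|\le2\theta_\ell\varrho\|\V\|\quad\text{for all }0\le\ell\le L,\ \V\in\sF_\ell.
\]
\item Return a nearest point $\hX$ to $\Y'$ in $\sT_E$, in factored form.
\end{enumerate}
\end{alg}

Running times refer to exact real arithmetic in which real roots of polynomials can be extracted, as an exact SVD already requires.

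\begin{thm}[Summary of the upper bounds]\label{thm:main}
There are one-pass algorithms based on oblivious $\kappa$-regular measurements that, for each tensor $\X$, output $\hX\in\sT$ with the following guarantees with probability at least $1-\delta$.
\begin{enumerate}
\item[(a)] $\|\X-\hX\|\le(1+\eps)\opt(\X)$, with a number of measurements at most
\[
C\kappa\left[\frac{r^d+dnr\ln d}{\eps}+\frac{\Lambda\,(dr^2\ln d+\ln(1/\delta))}{\eps^2}\right].
\]
\item[(b)] $\|\X-\hX\|\le(1+\eps)\opt(\X)$, with recovery time $n\mathsf p+\mathsf f$ and a number of measurements at most
\[
C\kappa\left[\frac{r^d+d^2nr\ln(1/\delta)}{\eps}+\frac{\kappa d^3r^2\ln d\,\ln(1/\delta)}{\eps^2}\right].
\]
\item[(c)] $\|\X-\hX\|\le(1+\eps)\big(\sum_j\Delta(X_{[j]})\big)^{1/2}\le(1+\eps)\sqrt d\,\opt(\X)$, with recovery time $n\mathsf p$ and a number of measurements at most
\[
C\left[\frac{\kappa r^d+dnr}{\eps}+\frac{\kappa dr(r+\ln d)}{\eps^5}\right]\ln(1/\delta).
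\]
\end{enumerate}
The times are for Gaussian tensor trains. Here $\mathsf p$ is a polynomial in $\kappa,\chi,d,r^d,1/\eps,\ln(1/\delta)$. The term $\mathsf f$ does not depend on $n$, and is at most $\exp(\mathrm{poly}(r,1/\eps,\ln(1/\delta)))$ for fixed $d$. In (b) and (c) the measurement operators are then stored in at most $n\mathsf p$ numbers.
\end{thm}

A \emph{scheme with $M$ measurements} is a random pair consisting of a linear map $S$ from tensors to $\R^M$ and a measurable decoder from $\R^M$ to $\sT$. Let $M^*$ be the least $M$ for which some scheme achieves $\|\X-\hX\|\le(1+\eps)\opt(\X)$ with probability at least $3/4$ for every $\X$.

\begin{thm}[Lower bound]\label{thm:lower}
If $n\ge2r$, then
\[
M^*\ge c\min\left\{n^d,\ \frac{r^d+dnr\ln d}{\eps}+\frac{1+d(r-1)^2}{\eps^2}\right\}.
\]
\end{thm}

\begin{corollary}
Let $n\ge2r$. Up to factors depending only on $d$,
\[
M^*\asymp\min\left\{n^d,\ \frac{nr+r^d}{\eps}+\frac{r^2}{\eps^2}\right\}.
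\]
If also $n\ge\Lambda r/\eps$, then $M^*\asymp\min\{n^d,\ (r^d+dnr\ln d)/\eps\}$ up to absolute constants.
\end{corollary}

\begin{proof}
Compare Theorem~\ref{thm:lower} with Theorem~\ref{thm:main}(a) for $\chi=d$ and $\delta=1/4$, and with the scheme that stores all $n^d$ entries.
\end{proof}

\begin{thm}[Optimality of the factor $\sqrt d$]\label{thm:hard}
Assume the Small-Set Expansion Hypothesis and $\mathrm{NP}\not\subset\mathrm{BPP}$. Fix $d\ge3$ and $\eps\in(0,1)$. No randomized polynomial-time algorithm, given $r$ and all entries of an arbitrary rational tensor $\X$, finds $\hX\in\sT$ with $\|\X-\hX\|\le(1-\eps)\sqrt d\,\opt(\X)$ with probability at least $3/4$.
\end{thm}

\begin{rmk}
For fixed $d$ and $\delta$, part (b) of Theorem~\ref{thm:main} has the same order as part (a), also for Khatri-Rao measurements. Part (c) is the direct replacement for the theorem of \cite{HINRS}. For fixed $d$ and $\eps=1/2$ it gives the factor $\frac32\sqrt d$ from $O((nr+r^d)\ln(1/\delta))$ measurements. We claim no useful time bound in (a), and we report no numerical experiments. When $d$ grows, the $\eps^{-2}$ terms of our upper and lower bounds still differ by a factor $\Lambda\ln d$, and by a further factor $d$ if $r=1$.
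\end{rmk}

\section{Preliminaries}

\subsection{Randomized Numerical Linear Algebra with Four Moments}

\begin{lem}\label{lem:rnla}
Let $\Omega$ be a $\kappa$-regular matrix with $m$ rows and put $H=\Omega^T\Omega-I$. Let $A,B,V$ be fixed matrices of compatible sizes, where $V$ has $s$ orthonormal columns.
\begin{enumerate}
\item[(i)] $\E\|AHB^T\|^2\le\kappa\|A\|^2\|B\|^2/m$ and $\E(\tr AHA^T)^2\le\kappa\|A\|^4/m$.
\item[(ii)] If $m\ge C\kappa(s+\ln(1/\delta))/t^2$, then $V^THV\succeq-tI$ with probability at least $1-\delta$.
\item[(iii)] Let $R=A-AVV^T$ and $G=A\Omega^T(V^T\Omega^T)^\dagger$, and let $\mathcal E$ be the event $V^THV\succeq-I/2$. Then
\[
\|A-GV^T\|^2=\|R\|^2+\|G-AV\|^2,\qquad \E\big[1_{\mathcal E}\|G-AV\|^2\big]\le\frac{4\kappa s}m\|R\|^2 .
\]
\item[(iv)] If $\Omega$ is Gaussian and $m\ge s+2$, then $\E\|G-AV\|^2=\frac s{m-s-1}\|R\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
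By Cauchy--Schwarz, $\E\ip ax^2\ip ay^2\le\kappa\|x\|^2\|y\|^2$. Summing over rows gives $\E\|Aa\|^2\|Ba\|^2\le\kappa\|A\|^2\|B\|^2$, and (i) follows by independence. Part (ii) is Oliveira's lower tail bound \cite[Theorem 1.1]{Oli}, applied to the vectors $V^Ta_i$. The identity in (iii) is Pythagoras' theorem. On $\mathcal E$ we have $G-AV=RHV(I+V^THV)^{-1}$, so the inequality follows from (i). In the Gaussian case $G-AV=(R\Omega^T)(V^T\Omega^T)^\dagger$ has independent factors, and (iv) follows from \cite[Propositions 10.1 and 10.2]{HMT}.
\end{proof}

\subsection{Polynomial Families and Medians of Means}

\begin{definition}[Complexity]
A subset $\sF$ of a Euclidean space has \emph{complexity at most $p$}, where $p\ge1$, if it lies in the image of a polynomial map $F(g,u)$ on $\R^{p_0}\times\R^{p_1}$ that has degree at most $1$ in $g$ and at most $2d$ in $u$, with $p_0+p_1\ln d\le p$.
\end{definition}

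Affine maps do not increase complexity, and complexities add under sums and Cartesian products. If $\dim E_j\le k$ for all $j$, the Tucker parametrization shows that $\sT_E$ has complexity at most $r^d+dkr\ln d$. In particular $\sT$ has complexity at most $D$.

The next lemma is derived from Warren's theorem in Appendix~\ref{app:vc}. Note that the linear variables are not charged a factor $\ln d$.

\begin{lem}\label{lem:vc}
Let $\sF$ have complexity at most $p$, and let $f_1,\dots,f_m$ be polynomials of degree at most $4$. If every subset of $[m]$ equals $\{i:f_i(x)>0\}$ for some $x\in\sF$, then $m\le Cp$.
\end{lem}

We combine it with two standard facts about a class of events of VC dimension at most $v$, where $v\ge1$. First, with probability $1-\delta$, all empirical frequencies in $K$ independent trials are within $C\sqrt{(v+\ln(1/\delta))/K}$ of the true probabilities (\cite[Theorem 8.3.23]{Ver} and the bounded differences inequality). Second, for $t\in(0,1)$ the indicators have a $t$-net of size $(2/t)^{Cv}$ in $L^2$ of any probability measure \cite[Theorem 8.3.18]{Ver}. The use of VC dimension for medians of means is due to Depersin \cite{Dep}, and the next lemma sharpens a similar statement in \cite{ZK}.

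\begin{lem}[Uniform median of means]\label{lem:mom}
Let $\sF$ and $\sF'$ have complexity at most $p$, and let $K$ be odd with $C(p+\ln(1/\delta))\le K\le m$. With probability at least $1-\delta$,
\[
|\ip xy_K-\ip xy|\le4\sqrt{\kappa K/m}\,\|x\|\|y\|\quad\text{for all }x\in\sF,\ y\in\sF'.
\]
\end{lem}

\begin{proof}
Call a block bad for $(x,y)$ if its mean $b(x,y)$ satisfies
\[
(b(x,y)-\ip xy)^2-16\kappa(K/m)\|x\|^2\|y\|^2>0 .
\]
A block has at least $m/(2K)$ terms, so by Chebyshev's inequality it is bad with probability at most $1/8$. For each realization of a block, the left side is a polynomial of degree at most $4$ in $(x,y)$. By Lemma~\ref{lem:vc} for $\sF\times\sF'$, the bad events form a class of VC dimension at most $Cp$. Hence, with probability $1-\delta$, fewer than half of the blocks are bad for every pair $(x,y)$. The median then satisfies the bound.
\end{proof}

\begin{lem}[Gaussian width]\label{lem:width}
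If $\sF$ has complexity at most $p$ and $z$ is standard Gaussian, then $\E\sup_{x\in\sF\setminus\{0\}}|\ip zx|/\|x\|\le C\sqrt p$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:vc}, the half-spaces $\{z:\ip zx>0\}$ with $x\in\sF$ have VC dimension at most $Cp$. The Gaussian measure of the symmetric difference of two half-spaces is the angle between their normals divided by $\pi$. The set of unit vectors $x/\|x\|$ therefore has $t$-nets of size $(C/t)^{Cp}$. Now apply Dudley's inequality \cite[Theorem 8.1.3]{Ver}.
\end{proof}

\section{The Proofs of the Upper Bounds}

Leave-one-out measurements are used to find a search space $E$ for which $\dist(\X,\sT_E)$ is close to $\opt(\X)$. Core measurements are used to find $\hX\in\sT_E$ for which $\|\X-\hX\|$ is close to $\dist(\X,\sT_E)$. We bound the two losses in turn, and then treat polynomial-time recovery.

\subsection{Bounding $\dist(\X,\sT_E)$}

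The following lemma adapts the iterative existential argument of \cite{SWZ} to regular matrices.

\begin{lem}\label{lem:loo}
Let $k_0=\lceil C\kappa dr/\eps\rceil$ and $k=k_0\lceil\log_2(1/\delta)\rceil$. Let $E_j$ be the column space of $X_{[j]}\Omega_{-j}^T$, where the $\Omega_{-j}$ are independent $\kappa$-regular matrices with $k$ rows. With probability at least $1-\delta$, $\dist(\X,\sT_E)^2\le(1+\eps)\opt(\X)^2$.
\end{lem}

\begin{proof}
Adding rows only enlarges $E$. It therefore suffices to prove success with probability $1/2$ for $k_0$ rows.

Let $\T^{0}$ be a nearest point to $\X$ in $\sT$. Given $\T^{j-1}$, let the columns of $V$ be an orthonormal basis of the row space of $T^{j-1}_{[j]}$. Apply Lemma~\ref{lem:rnla}(iii) with $A=X_{[j]}$ and $\Omega=\Omega_{-j}$, which is independent of $V$. If the event $\mathcal E$ holds, define $\T^j$ by $T^j_{[j]}=GV^T$. Otherwise put $\T^j=\T^{j-1}$.

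In both cases $\T^j$ is a mode-$j$ product of $\T^{j-1}$. So it lies in $\sT$, and its factor spaces in the other modes are contained in those of $\T^{j-1}$. On $\mathcal E$ its $j$-th factor space lies in $E_j$. By Lemma~\ref{lem:rnla}(ii), all $d$ events hold with probability at least $3/4$, and then $\T^d\in\sT_E$.

At each step $\|R\|\le\|\X-\T^{j-1}\|$. Hence
\[
\E\|\X-\T^d\|^2\le(1+4\kappa r/k_0)^d\opt(\X)^2\le(1+\eps/4)\opt(\X)^2 .
\]
The variable $\|\X-\T^d\|^2-\opt(\X)^2$ is nonnegative. By Markov's inequality it exceeds $\eps\opt(\X)^2$ with probability at most $1/4$.
\end{proof}

\subsection{A Multiscale Decomposition of Best Approximations}

We next show that the best approximations of all tensors near $\Y$ can be assembled from a few common families. Large pieces come from families of low complexity, and only a small remainder needs a free core.

\begin{lem}\label{lem:multi}
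Let $\Y\in E$ and $\T_0\in\sT_E$ satisfy $\|\Y-\T_0\|\le\varrho$. Let $L\ge1$ and $\eta=2^{-L/2}\varrho$. From $\Y$, $\T_0$ and $L$ one can construct sets $\sF_0,\dots,\sF_L\subset E$, with $\sF_\ell$ of complexity at most $3\cdot2^\ell dr^2\ln d$, such that the following holds. If $\Z\in E$ satisfies $\|\Z-\Y\|_\diamond\le\eta$ and $\T$ is a nearest point to $\Z$ in $\sT_E$, then
\[
\T=\T_0+\sum_{\ell=0}^L\V_\ell+\V,\qquad \V_\ell\in\sF_\ell,\quad\V\in\sT_E+\sT_E,
\]
where $\|\V\|\le6\eta$ and $\sum_{\ell=0}^L2^{\ell/2}\|\V_\ell\|\le C\min\{d,\sqrt L\}\,\varrho$.
\end{lem}

\begin{proof}
All product projectors in this proof have their $j$-th range inside $E_j$. Put $\W=\Z-\Y$. We will use that $\sum_{\ell\le L}2^{\ell/2}\eta\le4\varrho$.

\emph{Part 1: consequences of optimality.} Suppose a linear subspace contains $\T$ and is contained in $\sT_E$. Then $\T$ is the orthogonal projection of $\Z$ onto it, and the projection of $\W$ onto it has norm at most $\|\W\|_\diamond\le\eta$. Let $P$ be the product projector onto the factor spaces of $\T$, and let $\Pi_j$ project onto the row space of $T_{[j]}$. The observation applies to the range of $P$, and to $\{\U\in E:U_{[j]}\Pi_j=U_{[j]}\}$, which consists of mode-$j$ products of $\T$. Thus
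\begin{equation}\label{eq:crit}
\T=P\Z,\qquad\|P\W\|\le\eta,\qquad T_{[j]}=Z_{[j]}\Pi_j,\qquad\|W_{[j]}\Pi_j\|\le\eta .
\end{equation}
Comparing $\T$ with $\T_0$ gives $\|\T-\T_0\|^2\le2\ip{\Z-\T_0}{\T-\T_0}\le2(\varrho+\eta)\|\T-\T_0\|$. Hence $\|\T-\T_0\|\le4\varrho$.

\emph{Part 2: approximants without a free core.} For a product projector $Q$ of rank at most $s$, let
\[
\mathsf S(Q)=\{QP'Q\Y:\ P'\text{ a product projector of rank at most }r\}\subset\sT_E .
\]
Each $Q_jP_j'Q_j$ equals $B_jB_j^T$ for a matrix $B_j$ with $r$ columns in the range of $Q_j$. So $\mathsf S(Q)$ has complexity at most $dsr\ln d$. By \eqref{eq:crit}, $\T-QPQ\Y=(I-Q)\T+QP(I-Q)\Y+QP\W$, and therefore
\begin{equation}\label{eq:eQ}
e(Q):=\|\T-QPQ\Y\|\le\|(I-Q)\T\|+\|P(I-Q)\Y\|+\eta .
\end{equation}
We give two choices of product projectors of rank at most $2^{\ell+1}r$, for $0\le\ell\le L$. Neither depends on $\Z$ or $\T$.

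\emph{Part 3: the greedy choice.} This is an energy increment argument in the style of Frieze and Kannan \cite{FK}. Let $R_1$ be the product projector onto the factor spaces of $\T_0$. Let $R_{s+1}$ maximize $\|R\Y\|$ over the product projectors $R$ obtained by adding at most $r$ dimensions to each of the $d$ ranges of $R_s$. Then $R_s$ has rank at most $sr$. The numbers $g_s=\|(R_{s+1}-R_s)\Y\|$ satisfy $\sum_sg_s^2\le\|\Y-R_1\Y\|^2\le\varrho^2$.

Let $\U\in\sT_E$. Adding its factor spaces to the ranges of $R_s$ gives an admissible $R$, and $(I-R_s)\U$ lies in the range of $R-R_s$. By maximality,
\begin{equation}\label{eq:reg}
|\ip{(I-R_s)\U}{\Y}|\le g_s\|(I-R_s)\U\| .
\end{equation}
Taking $\U=P(I-R_s)\Y$ gives $\|P(I-R_s)\Y\|\le g_s$. Next, $R_s\T\in\sT_E$, so $\|\Z-\T\|\le\|\Z-R_s\T\|$. Expanding this and using \eqref{eq:reg},
\[
\|(I-R_s)\T\|^2\le2\ip{(I-R_s)\T}{\Z}\le2(g_s+\eta)\|(I-R_s)\T\| .
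\]
Thus $e(R_s)\le3g_s+3\eta$ by \eqref{eq:eQ}. Let $s_\ell$ minimize $g_s$ over $2^\ell\le s<2^{\ell+1}$. Then $\sum_\ell2^\ell g_{s_\ell}^2\le\varrho^2$. In particular $g_{s_L}\le\eta$, and by Cauchy--Schwarz
\begin{equation}\label{eq:greedy}
e(R_{s_L})\le6\eta,\qquad\sum_{\ell=0}^L2^{\ell/2}e(R_{s_\ell})\le C\sqrt L\,\varrho .
\end{equation}

\emph{Part 4: the spectral choice.} Fix $j$ and take a compact SVD $Y_{[j]}=\sum_i\sigma_iu_iv_i^T$, with $\sigma_i=0$ beyond the rank. Let $Q^\ell_j$ project onto the span of those $u_i$ with $i\le2^{\ell+1}r$. We claim that
\begin{equation}\label{eq:dyadic}
\sum_{\ell\ge0}2^{\ell/2}\|P_j(I-Q_j^\ell)Y_{[j]}\|\le4\varrho,\qquad
\sum_{\ell\ge0}2^{\ell/2}\|(I-Q_j^\ell)Y_{[j]}\Pi_j\|\le4\varrho .
\end{equation}
In each sum the square of the $\ell$-th norm is $\sum_{i>2^{\ell+1}r}\sigma_i^2w_i$, where $w_i=\|P_ju_i\|^2$ or $w_i=\|\Pi_jv_i\|^2$. In both cases $\sum_iw_i\le r$. For $t\ge0$ let $\lambda_t=\sigma_{2^{t+1}r}^2$, and let $\omega_t$ be the sum of the $w_i$ over $2^{t+1}r<i\le2^{t+2}r$. Since $2^tr\lambda_t\le\sum_{2^tr<i\le2^{t+1}r}\sigma_i^2$, we have $r\sum_t2^t\lambda_t\le\Delta(Y_{[j]})\le\varrho^2$. Each sum in \eqref{eq:dyadic} is therefore at most
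\[
\sum_{\ell}2^{\ell/2}\sum_{t\ge\ell}\sqrt{\lambda_t\omega_t}\le4\sum_t\sqrt{2^t\lambda_t\omega_t}\le4\Big(r\sum_t2^t\lambda_t\Big)^{1/2}\le4\varrho ,
\]
as claimed. Now let $Q^\ell=Q_1^\ell\otimes\dots\otimes Q_d^\ell$. By \eqref{eq:tele}, \eqref{eq:crit} and \eqref{eq:eQ},
\[
e(Q^\ell)\le\sum_{j=1}^d\Big(\|(I-Q_j^\ell)Y_{[j]}\Pi_j\|+\|P_j(I-Q_j^\ell)Y_{[j]}\|\Big)+(d+1)\eta .
\]
Together with \eqref{eq:dyadic} this gives
\begin{equation}\label{eq:spectral}
\sum_{\ell=0}^L2^{\ell/2}e(Q^\ell)\le Cd\varrho .
\end{equation}

\emph{Part 5: assembly.} Put $Q^{(L)}=R_{s_L}$. For $\ell<L$ put $Q^{(\ell)}=R_{s_\ell}$ if $\sqrt L\le d$, and $Q^{(\ell)}=Q^\ell$ otherwise. Define $\sF_0=\mathsf S(Q^{(0)})-\T_0$ and $\sF_\ell=\mathsf S(Q^{(\ell)})-\mathsf S(Q^{(\ell-1)})$ for $\ell\ge1$. By Part 2 these sets have the stated complexities.

Let $\mathcal S_{-1}=\T_0$ and $\mathcal S_\ell=Q^{(\ell)}PQ^{(\ell)}\Y$. Take $\V_\ell=\mathcal S_\ell-\mathcal S_{\ell-1}$ and $\V=\T-\mathcal S_L$. Since $\|\V_\ell\|\le\|\T-\mathcal S_\ell\|+\|\T-\mathcal S_{\ell-1}\|$, the norm bounds follow from $\|\T-\T_0\|\le4\varrho$, \eqref{eq:greedy} and \eqref{eq:spectral}.
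\end{proof}

\subsection{Bounding $\|\X-\hX\|$}

Algorithm~\ref{alg:main} estimates each level of the decomposition with its own number of blocks. A similar combination of chaining and robust mean estimation appears in \cite{BaM}.

\begin{thm}\label{thm:core}
Fix subspaces $E_j$ of dimension at most $k$, and suppose that
\begin{equation}\label{eq:m}
m\ge C\kappa\left[\frac{r^d+dkr\ln d}{\eps}+\frac{\Lambda\,(dr^2\ln d+\ln(1/\delta))}{\eps^2}\right].
\end{equation}
With probability at least $1-\delta$, Algorithm~\ref{alg:main} returns $\hX$ with $\|\X-\hX\|^2\le(1+C\eps)\dist(\X,\sT_E)^2$.
\end{thm}

\begin{proof}
Let $\rho=\dist(\X,\sT_E)$, and let $\X_E$ be the orthogonal projection of $\X$ onto $E$. We have $\eps/2\le2^{-L}\le\eps$. So \eqref{eq:m} ensures that $K,K_0,\dots,K_L\le m$ and
\[
4\sqrt{\kappa K/m}\le\tfrac12\,2^{-L/2},\qquad4\sqrt{\kappa K_\ell/m}\le\theta_\ell .
\]

Apply Lemma~\ref{lem:mom} to the first batch and the pairs of sets $(\X-\sT_E,\X-\sT_E)$ and $(\X-\sT_E,\sT_E+\sT_E)$. Both conclusions hold with probability at least $1-\delta/2$, and we assume that they do. The continuous objective in step 1 then lies between $\frac12\|\X-\T\|^2$ and $\frac32\|\X-\T\|^2$. So its minimum is attained, and
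\[
\|\X-\T_0\|^2\le\varrho^2\le3\rho^2 .
\]
It follows that $\X_E$ is feasible in step 2. Any two feasible points are within $\eta$ in $\|\cdot\|_\diamond$. The chosen $\Y$ thus satisfies $\|\X_E-\Y\|_\diamond\le\eta$, and also $\|\X-\Y\|\le2\varrho$.

Condition on the first batch, which fixes $\Y$ and the sets $\sF_\ell$. Apply Lemma~\ref{lem:mom} to the second batch and each pair $(\{\X-\Y\},\sF_\ell)$, with failure probability $2^{-\ell-2}\delta$. With probability at least $1-\delta/2$ all these conclusions hold, and then $\X_E$ is feasible in step 3. Comparing it with $\Y'$ gives
\begin{equation}\label{eq:Yprime}
\|\Y'-\X_E\|_\diamond\le2\eta,\qquad|\ip{\Y'-\X_E}{\V}|\le4\theta_\ell\varrho\|\V\|\quad\text{for all }\V\in\sF_\ell .
\end{equation}

Let $\T^*$ be a nearest point to $\X$, and hence to $\X_E$, in $\sT_E$. Lemma~\ref{lem:multi} applies both to $(\Z,\T)=(\X_E,\T^*)$ and to $(\Z,\T)=(\Y',\hX)$. Note that $\min\{d,\sqrt L\}\le C\sqrt\Lambda$. For either choice of $\T$, \eqref{eq:Yprime} therefore gives
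\[
|\ip{\Y'-\X_E}{\T-\T_0}|\le\frac{4\eps\varrho}{\sqrt\Lambda}\sum_{\ell=0}^L2^{\ell/2}\|\V_\ell\|+12\eta^2\le C\eps\varrho^2 .
\]
Finally, since $\|\Y'-\hX\|\le\|\Y'-\T^*\|$,
\[
\|\X-\hX\|^2-\rho^2=\|\Y'-\hX\|^2-\|\Y'-\T^*\|^2+2\ip{\Y'-\X_E}{\hX-\T^*}\le C\eps\rho^2 .\qedhere
\]
\end{proof}

\subsection{Recovery in Polynomial Time}

Here we keep the outline of \cite{HINRS}, in which the factors are recovered first and the core second. We compress each leave-one-out measurement again by a two-sided sketch \cite{CW}, and we fit the core by a single regression. Let $\eps\le1/4$ and
\[
m=\Big\lceil\frac{C\kappa(r+\ln d)}{\eps^2}\Big\rceil,\quad k=r+1+\Big\lceil\frac r\eps\Big\rceil,\quad s=k+1+\Big\lceil\frac k{\eps^2}\Big\rceil,\quad m_c=\Big\lceil\frac{C\kappa r^d}\eps\Big\rceil .
\]

\begin{alg}[Polynomial-time recovery]\label{alg:poly}
All random matrices below are independent.
\begin{enumerate}
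\item For each $j$ let $B_j=X_{[j]}\Omega_{-j}^T$, where $\Omega_{-j}$ is $\kappa$-regular with $m$ rows. Store only $B_j\Gamma_j^T$ and $\Phi_jB_j$, for Gaussian $\Gamma_j\in\R^{k\times m}$ and $\Phi_j\in\R^{s\times n}$. Also store a batch of $m_c$ core measurements.
\item Let the columns of $U_j$ be an orthonormal basis of the range of $B_j\Gamma_j^T$, and let $\tilde B_j=U_j(\Phi_jU_j)^\dagger\Phi_jB_j$. Using an SVD, find $P_j$ minimizing $\|\tilde B_j-P_j\tilde B_j\|$ among the orthogonal projectors of rank at most $r$ with range inside that of $U_j$.
\item Return a tensor $\hX$ in the range of $P=P_1\otimes\dots\otimes P_d$ that fits the core measurements best in the least squares sense.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:poly}
With probability at least $1/2$, Algorithm~\ref{alg:poly} returns $\hX$ with $\|\X-\hX\|^2\le(1+C\eps)\sum_j\Delta(X_{[j]})$.
\end{thm}

\begin{proof}
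Fix $j$ and drop it from the notation. Let $A=X_{[j]}$, let $V$ hold $r$ leading right singular vectors of $A$, and let $R=A-AVV^T$. Then $\|R\|^2=\Delta(A)$ and $\Delta(B)\le\|R\Omega^T\|^2$.

First condition on $B$. Let $\beta$ be the minimum of $\|B-P'B\|$ over the projectors $P'$ allowed in step 2, and let $F=\tilde B-UU^TB$. Applying Lemma~\ref{lem:rnla}(iv) to $\Gamma$ and to $\Phi$ gives
\[
\E\beta^2\le(1+\eps)\Delta(B),\qquad\E\|F\|^2\le\eps^2\,\E\|B-UU^TB\|^2\le\eps^2\,\E\beta^2 .
\]
Since $B+F=\tilde B+(I-UU^T)B$, the chosen $P$ also minimizes $\|(I-P')(B+F)\|$. Hence $\|B-PB\|\le\beta+2\|F\|$. The nonnegative variable $\zeta=\|B-PB\|^2-\Delta(B)$ thus has conditional mean at most $C\eps\Delta(B)$, and so $\E\zeta\le C\eps\Delta(A)$.

We pass from $B$ to $A$ by a one-sided form of the projection cost argument of \cite{Coh}. With $H=\Omega^T\Omega-I$ put
\[
\xi=\eps^{-1}\|RHV\|^2+|\tr RHR^T|+\sqrt r\,\|RHR^T\| .
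\]
Lemma~\ref{lem:rnla}(i) gives $\E\xi\le C\eps\Delta(A)$. Also $\Delta(B)\le\Delta(A)+\xi$. For $G=(I-P)AV$ we have $\|G\|\le\|A-PA\|$ and
\[
\|B-PB\|^2-\|A-PA\|^2=\tr(GV^THVG^T)+2\tr(GV^THR^T)+\tr(RHR^T)-\tr(PRHR^T).
\]
If $V^THV\succeq-\eps I$, the right side is at least $-2\eps\|G\|^2-\xi$. In that case
\[
(1-2\eps)\|A-PA\|^2\le\Delta(A)+2\xi+\zeta .
\]
By Lemma~\ref{lem:rnla}(ii), this holds for all $d$ modes with probability at least $0.9$. Sum over the modes, apply Markov's inequality to $\sum_j(2\xi_j+\zeta_j)$, and use \eqref{eq:tele}. With probability at least $0.8$, the product projector of step 3 satisfies $\|\X-P\X\|^2\le(1+C\eps)\sum_j\Delta(X_{[j]})$.

Its range has dimension at most $r^d$. Apply Lemma~\ref{lem:rnla}(ii) and (iii) to the vectorization of $\X$. By Markov's inequality, $\|\X-\hX\|^2\le(1+\eps)\|\X-P\X\|^2$ with conditional probability at least $0.8$.
\end{proof}

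\subsection{Putting the Bounds Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescaling $\eps$ and $\delta$ by absolute constants changes the counts only by constant factors.

(a) Apply Theorem~\ref{thm:core} with $E_j=\R^n$ and $k=n$.

(b) Take the $E_j$ from Lemma~\ref{lem:loo}, and apply Theorem~\ref{thm:core} with independent core measurements. The count is $dnk+2m$ with $k\le C\kappa dr\ln(1/\delta)/\eps$, and $\Lambda\le d^2$ gives the stated bound. Neither $k$ nor $m$ depends on $n$.

Computing orthonormal bases of the $E_j$, contracting the tensor train factors with them, and lifting the output back to $\R^n$ take $O(dnk^2+mdnk\chi^2)$ operations. In between, Algorithm~\ref{alg:main} works with $2m$ numbers and $2m$ tensors of side length at most $k$. It computes $d$ SVDs and makes $O(1/\eps)$ selections, counting those of the $R_s$. Each selection picks a point from a semialgebraic set. That set is defined with a bounded number of quantifier blocks, using polynomials whose number, degrees and number of variables are polynomial in $k^d$ and $m$. Quantifier elimination \cite[Chapter 14]{BPR} does this in $\exp(\mathrm{poly}(k^d,m))$ operations.

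(c) One run of Algorithm~\ref{alg:poly} stores $d(nk+sm)+m_c$ numbers. Make $t=\lceil\log_2(2/\delta)\rceil$ independent runs in the same pass, so that one succeeds with probability at least $1-\delta/2$. Use one more batch, of size $C\kappa\eps^{-2}\ln(2t/\delta)$, to estimate the $t$ squared errors within a factor $1\pm\eps$. This is Lemma~\ref{lem:mom} for singletons, with a union bound. Return the candidate with the smallest estimate. The work consists of contracting tensor trains with the factor matrices, and of linear algebra on matrices with at most one dimension depending on $n$.
\end{proof}

\section{The Proofs of the Lower Bounds}

\subsection{An Information Bound}

We view the measurements as a Gaussian channel, as Price and Woodruff \cite{PW} did for sparse recovery. Fix a scheme with $M$ measurements that meets the guarantee defining $M^*$, and put $N=n^d$. We say that it \emph{succeeds} if $\|\X-\hX\|^2\le(1+3\eps)\opt(\X)^2$, which has probability at least $3/4$.

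We may assume that $S$ has at most $M$ rows and that they are orthonormal. We may also apply independent Haar orthogonal matrices to the modes before measuring, and undo them after decoding. After this change $\E S^TS\preceq(M/N)I$. From now on $\Z$ has independent Gaussian entries of mean $0$ and variance $1/N$.

\begin{lem}\label{lem:info}
Let $\X=\X_0+\Theta+\Z$, where $\X_0$ is fixed and $\Theta$, $\Z$ and the scheme are independent. Suppose that a set $\mathsf G$ satisfies $\pr\{(\Theta,\hX)\in\mathsf G\}\ge3/5$, while $\pr\{(\Theta,\T)\in\mathsf G\}\le q\le1/2$ for each fixed $\T\in\sT$. Then $M\,\E\|\Theta\|^2\ge c\ln(1/q)$.
\end{lem}

\begin{proof}
Given the scheme and $\Theta$, the law of $S\X$ has relative entropy $N\|S\Theta\|^2/2$ with respect to the law of $S(\X_0+\Z)$. The mutual information of $\Theta$ and $\hX$ is therefore at most $N\E\|S\Theta\|^2/2\le M\E\|\Theta\|^2/2$. By data processing and $1-q\le1/(4q)$, it is at least
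\[
\tfrac35\ln\frac{3/5}q+\tfrac25\ln\frac{2/5}{1-q}\ge0.02+\tfrac15\ln\frac1{2q}\ge0.02\ln\frac1q .\qedhere
\]
\end{proof}

\subsection{The Term of Order $1/\eps$}

\begin{lem}\label{lem:spread}
Let $n\ge2r$. There is a random unit tensor $\Theta_0\in\sT$ such that $\pr\{\ip{\Theta_0}{\U}\ge0.9\}\le\min\{1/2,e^{-cD}\}$ for every unit $\U\in\sT$.
\end{lem}

\begin{proof}
Our distributions are symmetric, which gives the bound $1/2$. The cone $\sT$ contains linear subspaces of dimension $r^d$ (fix the factors) and $nr$ (use an $n\times r$ slice). The uniform distribution on the unit sphere of the larger one gives the bound $\exp(-c\max\{r^d,nr\})$. It remains to obtain $\exp(-c\,dnr\ln d)$ for $d\ge8^{12}$.

Let $(u_{j1},\dots,u_{jr})$, $j\in[d]$, be independent uniformly random orthonormal frames, and put $\Theta_0=r^{-1/2}\sum_au_{1a}\otimes\dots\otimes u_{da}$. Let $P$ be a product projector of rank at most $r$ that fixes $\U$, and let $G_j(a,b)=\ip{u_{ja}}{P_ju_{jb}}$. If $\ip{\Theta_0}{\U}\ge0.9$, then
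\[
\frac1r\sum_{a,b}\prod_jG_j(a,b)=\|P\Theta_0\|^2\ge\frac34 .
\]
Since $0\preceq G_j\preceq I$, we have $\sum_{b\ne a}G_j(a,b)^2\le G_j(a,a)-G_j(a,a)^2\le1/4$. By Cauchy--Schwarz in the first two modes, the terms with $a\neq b$ contribute at most $1/4$. So the numbers $\prod_jG_j(a,a)\in[0,1]$ have average at least $1/2$, and at least $s=\lceil r/3\rceil$ of them are at least $1/4$.

Conditioned on at most $s-1$ other vectors of its frame, $u_{ja}$ is uniform on the sphere of a subspace of dimension $n'$, where $n'\le n$ and $n'-r\ge n/3$. The compression of $P_j$ to this subspace is dominated by a projector of rank $r$. By the moment formula for the beta distribution, the conditional mean of $G_j(a,a)^{nd}$ is at most
\[
\prod_{i=0}^{nd-1}\frac{r+2i}{n'+2i}\le\exp\Big(-\frac n3\sum_{i=0}^{nd-1}\frac1{n+2i}\Big)\le(2d)^{-n/6}.
\]
For each set of $s$ indices $a$, apply Markov's inequality to $\prod_{a,j}G_j(a,a)^{nd}$. A union bound over these sets bounds the probability by $2^r\big(4(2d)^{-1/6}\big)^{nds}\le d^{-nds/12}$.
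\end{proof}

\begin{lem}\label{lem:first}
If $n\ge2r$, then $M\ge c\min\{N,D/\eps\}$.
\end{lem}

\begin{proof}
Let $\X=t\Theta_0+\Z$, where $t^2=C_1(\eps+D/N)$ and $C_1$ is a large constant. By Lemma~\ref{lem:width} and Markov's inequality, with probability at least $0.9$ we have $\|\Z\|\le C$ and $|\ip\Z\U|\le w:=C\sqrt{D/N}$ for all unit $\U\in\sT$. Suppose that the scheme also succeeds. Since $\opt(\X)\le\|\Z\|$,
\[
2\ip{\X}{\hX}-\|\hX\|^2\ge\|\X\|^2-\|\Z\|^2-C\eps\ge t^2-2tw-C\eps\ge(0.95t)^2 .
\]
So $\U=\hX/\|\hX\|$ satisfies $\ip\X\U\ge0.95t$, and hence $\ip{\Theta_0}\U\ge0.9$. This happens with probability at least $0.65$. Lemmas~\ref{lem:info} and \ref{lem:spread} give $Mt^2\ge cD$.
\end{proof}

\subsection{The Term of Order $1/\eps^2$}

We plant matrices with nearly equal singular values in disjoint pairs of modes. One very large entry forces the decoder to approximate each of them separately.

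\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $r\ge2$, let $s=r-1$ and $h=\lfloor d/2\rfloor$. If $r=1$, let $s=h=1$. Put
\[
p=hs^2\asymp1+d(r-1)^2,\qquad\alpha=(hs)^{-1/2},\qquad\nu=\eps+\sqrt{p/N},\qquad\tau=C_2\nu,
\]
where $C_2$ is a large constant. By Lemma~\ref{lem:first} we may assume that $D/N\le\eps$, and it suffices to show $M\ge cp/\nu^2$. That lemma also gives $M\ge cD\ge cp$. So we may assume that $\tau$ is below any prescribed absolute constant.

\emph{The instance.} For a tensor $\V$ and $i\in[h]$, let $V^i$ be the $2s\times2s$ matrix of the entries whose indices in modes $2i-1$ and $2i$ lie in $[2s]$ and whose other indices equal $n$. These blocks are disjoint. Let $\V^{\rm out}$ be $\V$ with all blocks set to zero. If $r=1$ let $\mathcal C=0$. If $r\ge2$ let $\mathcal C$ have a single nonzero entry $\lambda$, to be chosen large, at the position $(n,\dots,n)$, which lies outside the blocks.

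Let $\X_0$ equal $\mathcal C$ outside the blocks and $\alpha I$ on each block. Let $\Theta$ vanish outside the blocks and have
\[
\Theta^i=\begin{pmatrix}0&G_i\\0&0\end{pmatrix},
\]
where the $G_i\in\R^{s\times s}$ have independent centered Gaussian entries of variance $\tau^2/p$. Thus $\E\|\Theta\|^2=\tau^2$. Put $\W=\Theta+\Z$ and $\X=\X_0+\W$.

With probability at least $0.9$ the following bounds hold, with constants that do not depend on $C_2$ or $\lambda$:
\begin{gather*}
\|\Theta\|\le C\tau,\qquad\|\Z\|\le C,\qquad\|\Z-\Z^{\rm out}\|\le C\sqrt{p/N},\qquad\alpha\sum_i\|G_i\|_*\ge c_1\tau,\\
|\ip\Z{\T^{\rm out}-\mathcal C}|\le C\sqrt\eps\,\|\T^{\rm out}-\mathcal C\|\quad\text{for all }\T\in\sT.
\end{gather*}
The first three follow from Markov's inequality, and the last from Lemma~\ref{lem:width} and $D/N\le\eps$. For the nuclear norms, let $G=\bigoplus_iG_i$. H\"older's inequality gives $\|G\|_*\ge\|G\|^3/\|G^TG\|$. Here $\|G\|\ge c\tau$ with probability $0.99$, and $\E\|G^TG\|^2\le3hs^3\tau^4/p^2=3\alpha^2\tau^4$. Assume from now on that these bounds hold and that the scheme succeeds. This has probability at least $0.65$.

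\emph{A competitor.} Let $O_i$ be the orthogonal polar factor of $G_i$, and let $H_i=\left(\begin{smallmatrix}0&O_i\\O_i^T&0\end{smallmatrix}\right)$. Then $(I+H_i)/2$ is a projector of rank $s$, and $\ip{H_i}{\Theta^i}=\|G_i\|_*$. The tensor equal to $\mathcal C$ outside the blocks and to $\alpha(I+H_i)/2$ on block $i$ lies in $\sT$. Its distance from $\X$ is at most $C$, so success implies
\begin{equation}\label{eq:up}
\|\X-\hX\|^2\le\|\Z^{\rm out}\|^2+1+\alpha\sum_i\ip{I-H_i}{W^i}+\sum_i\|W^i\|^2+C\eps .
\end{equation}
In particular $\|\hX-\mathcal C\|\le C$.

\emph{The output.} If $r=1$, then $B_1:=\hat X^1$ has rank at most $s$. If $r\ge2$, border $\hat X^i$ with the index $n$ in both of its modes. The bordered matrix is a submatrix of an unfolding, so it has rank at most $r$. Its corner entry is at least $\lambda-C$. The Schur complement $B_i$ of this entry has rank at most $s$, and $\|B_i-\hat X^i\|\le C/\lambda$. Fix $\lambda$ so large that replacing every $\hat X^i$ by $B_i$ changes the squared error by at most $\eps$.

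Choose, as a function of $\hX$, projectors $\hat P_i$ of rank $s$ with $\hat P_iB_i=B_i$, and put $\hat H_i=2\hat P_i-I$. (If $B_i$ is undefined, use a fixed projector.) Then
\[
\|X^i-B_i\|^2\ge\|(I-\hat P_i)X^i\|^2\ge\alpha^2s+\alpha\ip{I-\hat H_i}{W^i}.
\]
Outside the blocks the squared error is $\|\Z^{\rm out}-(\hX^{\rm out}-\mathcal C)\|^2\ge\|\Z^{\rm out}\|^2-C\eps$. Hence
\begin{equation}\label{eq:down}
\|\X-\hX\|^2\ge\|\Z^{\rm out}\|^2+1+\alpha\sum_i\ip{I-\hat H_i}{W^i}-C\eps .
\end{equation}

\emph{Conclusion.} Compare \eqref{eq:up} and \eqref{eq:down}, using $\alpha^2\sum_i\|H_i\|^2=\alpha^2\sum_i\|\hat H_i\|^2=2$ to bound the contribution of $\Z$. For $C_2$ large and $\tau$ small,
\[
\alpha\sum_i\ip{\hat H_i}{\Theta^i}\ge c_1\tau-C(\tau^2+\nu)\ge c_1\tau/2 .
\]
For a fixed output, the left side is a centered Gaussian of variance at most $2\tau^2/p$. It reaches $c_1\tau/2$ with probability at most $\min\{1/2,e^{-cp}\}$. Lemma~\ref{lem:info} now gives $M\tau^2\ge cp$.
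\end{proof}

\subsection{Hardness of Improving the Factor $\sqrt d$}

The \emph{expansion} of a vertex set in a regular graph is the probability that a random neighbor of a random vertex of the set lies outside it. The Small-Set Expansion Hypothesis \cite{RS} states that for every $\zeta>0$ there is $\mu>0$ for which it is NP-hard to distinguish the following two cases for a regular graph on $v$ vertices.
\begin{itemize}
\item[] YES: some set of $\mu v$ vertices has expansion at most $\zeta$.
\item[] NO: every set of $\mu v$ vertices has expansion at least $1-\zeta$.
\end{itemize}
We first pass to a deletion problem on hypergraphs, whose graph version was studied by Gandhi and Kortsarz \cite{GK}. We then use random signs to make coordinate subspaces nearly optimal.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume that $\mu v\ge2$. Pick a uniform vertex $y$ and independent random neighbors $x_1,\dots,x_d$ of $y$. Let $\pi$ be the law of $x=(x_1,\dots,x_d)$, and define
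\[
\omega=\min_{|S_1|=\dots=|S_d|=\mu v}\ \pi\{x_j\in S_j\text{ for some }j\}.
\]
In the YES case take every $S_j$ to be the non-expanding set $S$. The event requires either $y\in S$, or $y\notin S$ and $x_j\in S$ for some $j$. Hence $\omega\le\mu(1+d\zeta)$.

In the NO case let $A$ be the random walk matrix, and take inner products with respect to the uniform measure. Then $\ip{1_S}{A1_S}\le\zeta\mu$ whenever $|S|=\mu v$. Let $S,S'$ both have this size. A random subset of $S\cup S'$ of size $\mu v$ contains any given pair of its vertices with probability at least $1/6$. So $\ip{1_S}{A1_{S'}}\le6\zeta\mu$. The function $A1_S$ has values in $[0,1]$ and mean $\mu$, so it is a convex combination of indicators of sets of size $\mu v$. For $i\ne j$ it follows that
\[
\pi\{x_i\in S_i,\ x_j\in S_j\}=\ip{A1_{S_i}}{A1_{S_j}}\le6\zeta\mu .
\]
Inclusion--exclusion gives $\omega\ge d\mu(1-3d\zeta)$.

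Now let $b$ be an integer, $n=vb$ and $r=(1-\mu)n$. Index each mode by $[v]\times[b]$. Give $\X$ the entry $\pm\sqrt{\pi(x)/b^d}$ at $((x_1,t_1),\dots,(x_d,t_d))$, with independent uniform signs. Then $\|\X\|=1$. Deleting the indices in $S_j\times[b]$ from mode $j$ shows that $\opt(\X)^2\le\omega$.

Conversely, fix a product projector $P$ whose factors have rank exactly $r$. Then $\|P\X\|^2$ is a positive semidefinite quadratic form in the signs. Its matrix has operator norm at most $b^{-d}$ and trace at most $1$, and hence squared Frobenius norm at most $b^{-d}$. Its mean is $\sum_x\pi(x)\prod_jf_j(x_j)$, where $f_j(y)$ is the average of the diagonal entries of $P_j$ over $\{y\}\times[b]$. Each $f_j$ is a convex combination of indicators of sets of size $(1-\mu)v$. So the mean is at most $1-\omega$. With $\gamma=\zeta\mu$, the Hanson--Wright inequality \cite[Theorem 6.2.1]{Ver} gives
\[
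\pr\{\|P\X\|^2>1-\omega+\gamma\}\le2\exp(-c\gamma^2b^d).
\]
These product projectors have a $\gamma$-net in operator norm of size at most $(3d/\gamma)^{dn^2}$. Since $d\ge3$, a union bound succeeds for $b=C(d,\gamma)v^2$. With probability at least $0.99$ we thus have $\opt(\X)^2=1-\max_P\|P\X\|^2\ge\omega-2\gamma$.

The tensor has size polynomial in $v$. Rounding its entries to rationals changes $\opt(\X)$ by at most the norm of the rounding error, which can be made negligible. The ratio between the NO and YES bounds on $\opt(\X)^2$ is
\[
\frac{d(1-3d\zeta)-2\zeta}{1+d\zeta},
\]
which exceeds $(1-\eps)^2d$ for small $\zeta$. Evaluating the error of the assumed algorithm would therefore distinguish the two cases in randomized polynomial time.
\end{proof}

\appendix
\section{Technical Proofs}

\subsection{Regularity of Gaussian Tensor Trains}\label{app:tt}

The inner product of a Gaussian tensor train with $\X$ is computed in $d$ steps. Step $j$ reshapes the current array into a matrix $B$ with $\chi_{j-1}n$ rows. It then multiplies $B$ on the left by an independent matrix $G$ with $\chi_j$ rows and $N(0,1/\chi_j)$ entries. We have $\E\|GB\|^2=\|B\|^2$ and
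\[
\E\|GB\|^4=\|B\|^4+\frac2{\chi_j}\|B^TB\|^2\le\Big(1+\frac2{\chi_j}\Big)\|B\|^4 .
\]
Multiplying over $j$ gives $\kappa=3(1+2/\chi)^{d-1}$. The same value is valid for the $(d-1)$-mode trains used in leave-one-out measurements.

\subsection{Proof of Lemma~\ref{lem:vc}}\label{app:vc}

Warren's theorem \cite{War} states that if $l\ge v$, the complement of the zero sets of $l$ polynomials of degree at most $q$ on $\R^v$ has at most $(4eql/v)^v$ connected components.

Let $v=p_0+p_1\le2p$. We may assume that $m\ge v\ge1$. Choose a witness $(g,u)$ for each of the $2^m$ subsets. After rescaling $g$, all witnesses have $g\in(-1,1)^{p_0}$. After subtracting a small positive constant from each $f_i$, they realize all $2^m$ strict sign patterns.

Substitute $g_i=\psi(h_i)$, where $\psi$ is the Chebyshev polynomial of degree $d$. The $f_i\circ F$ become polynomials of degree at most $12d$ in $(h,u)$. Add to them the $p_0$ polynomials $1-\psi(h_i)^2$. Each point of $(-1,1)$ has $d$ preimages under $\psi$, and these are separated by zeros of $1-\psi^2$. The witnesses thus lift to $2^md^{p_0}$ points in distinct components. By Warren's theorem,
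\[
2^md^{p_0}\le(96e\,dm/v)^v .
\]
Taking logarithms and using $\ln x\le x/2$ gives $m\ln2\le p_1\ln d+Cv+m/2$. Hence $m\le Cp$. \qed

\begin{thebibliography}{99}\small
\bibitem{Simons} N. Amsel et al., Linear systems and eigenvalue problems: open questions from a Simons workshop, arXiv:2602.05394.
\bibitem{BaM} D. Bartl, S. Mendelson, Uniform mean estimation via generic chaining, preprint, 2025.
\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{BM} L. Beretta, C. Musco, A tight analysis of Khatri-Rao oblivious subspace embeddings, arXiv:2608.28094.
\bibitem{BWZ} C. Boutsidis, D. Woodruff, P. Zhong, Optimal principal component analysis in distributed and streaming models, STOC 2016.
\bibitem{BR} A. Bucci, L. Robol, A multilinear Nystr\"om algorithm for low-rank approximation of tensors in Tucker format, arXiv:2309.02877.
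\bibitem{CEMT} C. Cama\~no, E. Epperly, R. Meyer, J. Tropp, Faster linear algebra algorithms with structured random matrices, arXiv:2508.21189.
\bibitem{CEMT2} C. Cama\~no, E. Epperly, R. Meyer, J. Tropp, Linear algebra at exponential scale via tensor network dimension reduction, arXiv:2606.15350.
\bibitem{CDF} P. Cazeaux, M.-S. Dupuy, R. Figueroa Justiniano, Linear-scaling tensor train sketching, arXiv:2603.11009.
\bibitem{CW} K. Clarkson, D. Woodruff, Numerical linear algebra in the streaming model, STOC 2009.
\bibitem{Coh} M. Cohen, S. Elder, C. Musco, C. Musco, M. Persu, Dimensionality reduction for $k$-means clustering and low rank approximation, STOC 2015.
\bibitem{Dep} J. Depersin, Robust subgaussian estimation with VC-dimension, preprint, 2020.
\bibitem{FG} M. Fahrbach, M. Ghadiri, A tight lower bound for the approximation guarantee of higher-order singular value decomposition, arXiv:2508.06693.
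\bibitem{FK} A. Frieze, R. Kannan, Quick approximation to matrices and applications, Combinatorica 19 (1999).
\bibitem{GK} R. Gandhi, G. Kortsarz, On set expansion problems and the small set expansion conjecture, Discrete Appl. Math. 194 (2015).
\bibitem{HMT} N. Halko, P.-G. Martinsson, J. Tropp, Finding structure with randomness, SIAM Rev. 53 (2011).
\bibitem{HINRS} C. Haselby, M. Iwen, D. Needell, E. Rebrova, W. Swartworth, Fast and low-memory compressive sensing algorithms for low Tucker-rank tensor approximation from streamed measurements, arXiv:2308.13709.
\bibitem{MWZ} A. Mahankali, D. Woodruff, Z. Zhang, Near-linear time and fixed-parameter tractable algorithms for tensor decompositions, ITCS 2024.
\bibitem{Oli} R. Oliveira, The lower tail of random quadratic forms with applications to ordinary least squares, Probab. Theory Related Fields 166 (2016).
\bibitem{PW} E. Price, D. Woodruff, $(1+\eps)$-approximate sparse recovery, FOCS 2011.
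\bibitem{RS} P. Raghavendra, D. Steurer, Graph expansion and the unique games conjecture, STOC 2010.
\bibitem{RR} B. Rakhshan, G. Rabusseau, Tensorized random projections, AISTATS 2020.
\bibitem{SVB} A. Saibaba, B. Verma, G. Ballard, Improved analysis of Khatri-Rao random projections and applications, arXiv:2507.23207.
\bibitem{SWZ} Z. Song, D. Woodruff, P. Zhong, Relative error tensor low rank approximation, SODA 2019; arXiv:1704.08246.
\bibitem{Sun} Y. Sun, Y. Guo, C. Luo, J. Tropp, M. Udell, Low-rank Tucker approximation of a tensor from streaming data, SIAM J. Math. Data Sci. 2 (2020).
\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.
\bibitem{War} H. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. 133 (1968).
\bibitem{ZK} Y. Zhang, J. Kileel, Norming sets for tensor and polynomial sketching, arXiv:2506.05174.
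\end{thebibliography}

\end{document}
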